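\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsfonts}
\title{Exact Trapped Surfaces and Their Earliest Formation Time\\ in High-Energy Particle Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study common trapped surfaces that form before two Aichelburg--Sexl shock waves collide. In four dimensions we find the time-dependent apparent horizon in closed form at nonzero impact parameter. It is a piece of Scherk's singly periodic minimal surface closed by two caps on the fronts, and its outer null normal is continuous. We prove that no trapped surface with caps on the fronts appears earlier, whatever its shape and however the region between the shocks is sliced. This gives the exact formation time as a function of the impact parameter. For head-on collisions we obtain the exact formation time in every dimension.
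\end{abstract}

\section{Introduction}

Trapped surfaces are the main analytic evidence that ultra-relativistic collisions produce black holes. Penrose found one at the instant of a head-on collision of two Aichelburg--Sexl waves \cite{AS,DP}. Eardley and Giddings \cite{EG} solved the corresponding four-dimensional problem for impact parameters $b\le b_0\approx0.805a$, where $a=4G\mu$ and $\mu$ is the energy of each particle. Later work treats beams \cite{KV}, higher dimensions \cite{YN2}, slices behind the fronts \cite{YR} and smooth vacuum waves \cite{Li}.

Less is known about the times $T<0$ before the collision. For $b=0$, Yoshino and Nambu \cite{YN} joined a catenoid to two caps with matching null normals. In four dimensions their surface appears at $T\approx-0.278a$. Vasilenko \cite{V1} required only continuity of the surface and obtained $T\approx-0.43a$. He extended that construction to $b\neq0$ in \cite{V2}, again without matching the normals. We know of no earlier solution with matching normals for $b\ne0$ and $T<0$, and of no proof that any of these times is the earliest possible.

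Here we solve both problems in four dimensions. We prove that a common trapped surface, in the sense of Section~\ref{metric}, has formed by the time $T<0$ if and only if
\begin{equation}\label{main}
\begin{split}
\frac{|T|}{a}&=L\,(\tanh\Lambda-\tanh L),\\
\frac ba&=2(\tanh\Lambda-\tanh L)\left[\cosh\Lambda\,\ln\frac{\cosh\Lambda}{\sinh(\Lambda-L)}-L\sinh\Lambda\right]
\end{split}
\end{equation}
for some $0<L<\Lambda\le\infty$. Each pair $(L,\Lambda)$ gives an explicit marginal surface. The limit $\Lambda\to\infty$ is the solution of \cite{YN}, and the limit $L\to0$ is that of \cite{EG}. For $b=0$ we also find the sharp time in every dimension $D\ge4$. It is the time of \cite{YN}. The earlier times in \cite{V1} come from a corner along which light rays diverge.

Section~\ref{metric} describes the metric and the trapping conditions. Section~\ref{inner} gives the surface between the shocks, and Section~\ref{formation} matches it to the caps. Section~\ref{earliest} proves optimality and determines the formation time. Section~\ref{summary} collects the results and their limits.

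\section{Shock waves metric and trapping conditions}\label{metric}

\subparagraph{Coordinates.} Put $m=D-3$, $u=t-z$, $v=t+z$, and let $x\in\mathbb R^{D-2}$ be the transverse position. The first particle moves in the front $u=0$ at $x_1=(b/2,0,\dots,0)$. The second moves in $v=0$ at $x_2=-x_1$. The metric of the first wave is
\[
ds^2=-d\bar u\,d\bar v+d\bar x^2+\Phi_1(\bar x)\,\delta(\bar u)\,d\bar u^2,\qquad
\Phi_j=2a^m\,\Gamma(|x-x_j|).
\]
Here $a^m=8\pi G_D\mu/\Omega_{D-3}$, with $\Omega_{D-3}$ the volume of the unit $(D-3)$-sphere. Also $\Gamma(r)=-\ln r$ for $m=1$, and $\Gamma(r)=r^{1-m}/(m-1)$ for $m>1$.

We use the continuous coordinates of \cite{EG}. The wedge $u\le0$, $v\le0$ between the shocks is flat, with $ds^2=-du\,dv+dx^2$. Seen from behind the first front, a point $(u,v,x)=(0,v,x)$ has $\bar v=v+\Phi_1(x)$. Every definition and argument for the first front applies to the second with $u$ and $v$ exchanged.

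\subparagraph{Common surfaces.} Let $B$ be a compact connected spacelike hypersurface in the wedge, with $t<0$ on $B$. Its boundary consists of a smooth \emph{neck} $N$ and two \emph{faces}. The first face is
\[
B\cap\{u=0\}=\{v=\hat V_1(x),\ x\in\bar U_1\},
\]
where $U_1$ is a smooth bounded connected domain containing $x_1$. The neck meets the fronts transversally along the rims of the faces, which we call \emph{joints}.

The first \emph{cap} is a graph $u=0$, $v=V_1(x)$ over $\bar U_1$. We require $V_1\le\hat V_1$, with equality on $\partial U_1$, and we require $V_1+\Phi_1$ to be smooth on $\bar U_1$. As in \cite{EG}, the cap is thus regular in the barred coordinates, while $V_1\to-\infty$ at the particle.

The neck and the two caps make up a \emph{common surface}. It has \emph{formed by the time $T$} if $t\le T$ on $B$. The neck may have any topology, no symmetry is assumed, and $t$ need not be constant on $B$.

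\subparagraph{Null normals.} A future null vector transverse to $u=0$ is a positive multiple of $k(\xi)=(k^u,k^v,k^x)=(1,|\xi|^2,\xi)$. For any vector $Y$,
\begin{equation}\label{prod}
\langle Y,k(\xi)\rangle=-\tfrac12Y^u|\xi|^2+Y^x\cdot\xi-\tfrac12Y^v .
\end{equation}
For a null normal $k$ of a surface, let $\chi(e,e)=\langle\nabla_ek,e\rangle$. The expansion is $\theta=\operatorname{tr}\chi$. The outer normal of a cap is $k(\frac12\nabla V_1)$, and inside the wedge $\chi=\frac12\operatorname{Hess}V_1$. Behind the front the expansion is therefore $\frac12\Delta(V_1+\Phi_1)$.

\subparagraph{Joints.} Let $\nu$ be the outward unit normal of $\partial U_1$. The vector $k(\xi)$ is normal to the joint exactly when $\xi$ and $\frac12\nabla V_1$ have the same component along $\partial U_1$. We label these vectors by $\kappa=\xi\cdot\nu$.

Let $Y$ be tangent to $N$ and directed from the joint into $N$, so that $Y^u<0$. By \eqref{prod}, $\langle Y,k\rangle$ is a quadratic polynomial in $\kappa$ with positive leading coefficient. Its roots $\kappa_-<\kappa_+$ label the two null normals of $N$. Thus
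\begin{equation}\label{sign}
\langle Y,k\rangle<0\ \text{ for }\kappa_-<\kappa<\kappa_+,\qquad
\langle Y,k\rangle>0\ \text{ for }\kappa>\kappa_+ .
\end{equation}
The outer normal is $\kappa_+$. Indeed, the vector $(0,\partial_\nu\hat V_1,\nu)$ points out of $B$, so its product $\kappa-\frac12\partial_\nu\hat V_1$ with $k$ is positive for the outer normal and negative for the inner one.

\subparagraph{Trapping conditions.} A common surface is \emph{trapped} if
\begin{equation}\label{trap}
\theta\le0\ \text{ on }N,\qquad \Delta(V_j+\Phi_j)\le0\ \text{ in }U_j,\qquad
\kappa_+\le\tfrac12\partial_\nu V_j\ \text{ on }\partial U_j ,
\end{equation}
for $j=1,2$, where $\theta$ is the outer expansion. It is \emph{marginal} if equality holds throughout. Equality in the last condition is the continuity of the outer null normal imposed in \cite{EG,YN}.

If the last condition fails, the rays leaving the two sides of the joint separate, and the expansion contains a positive delta function. The condition cannot be dropped, since otherwise the surface of a cube in flat space would count as trapped. Only the outer rays enter \eqref{trap}, so our non-existence results also cover surfaces on which both families of rays converge.

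\section{Inner trapped surface}\label{inner}

\subparagraph{The slice.} Let $T=-h<0$. As in \cite{YN,V1}, the slice $\Sigma_T$ consists of the slab $t=T$, $|z|\le h$, and the parts $t\le T$ of the two fronts. A neck in the slab has $\theta=0$ exactly when it is a minimal surface. If $(n_x,n_z)$ is its outer unit normal, then at the joint $z=-h$
\begin{equation}\label{kappa}
\kappa_+=\frac{|n_x|}{1-n_z},\qquad \kappa_-=-\frac{|n_x|}{1+n_z}<0 .
\end{equation}

\subparagraph{Head-on neck.} For $b=0$ we use the catenoid of waist $R$ \cite{YN,V1}, written as
\begin{equation}\label{cat}
|x|=R\cosh^{1/m}s,\qquad z=\frac Rm I(s),\qquad I(s)=\int_0^s\cosh^{1/m-1}y\,dy .
\end{equation}
Its normal has $|n_x|=1/\cosh s$ and $n_z=-\tanh s$. Its principal curvatures are $1/(|x|\cosh s)$, taken $m$ times, and $-m/(|x|\cosh s)$. They are nonzero and sum to zero.

\subparagraph{Neck for $D=4$ and any impact parameter.} Write $X=x^1+ix^2$. Take $R>0$ and $\Lambda>0$, and put $\alpha=e^{-\Lambda}$ and $\rho=R\cosh\Lambda$. For $w=e^{s+i\varphi}$ with $|s|<\Lambda$, define
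\begin{equation}\label{neck}
z=Rs,\qquad X=-R\alpha s+\rho\ln\frac{1+\alpha w}{1-\alpha/\bar w},\qquad
\gamma=\frac{w-\alpha}{1+\alpha w}.
\end{equation}
The principal logarithm is used. The case $\alpha=0$ is understood as a limit and gives \eqref{cat} with $m=1$. Differentiation yields
\begin{equation}\label{der}
X_s=\frac R2\Bigl(\gamma-\frac1{\bar\gamma}\Bigr),\qquad
X_\varphi=\frac{iR}2\Bigl(\gamma+\frac1{\bar\gamma}\Bigr).
\end{equation}
So $X_s\perp X_\varphi$ and $|X_s|^2+R^2=|X_\varphi|^2$. The parametrization is conformal and its components are harmonic, hence the surface is minimal. Its outer normal is
\begin{equation}\label{normal}
(n_x,n_z)=\frac{(2\gamma,\ 1-|\gamma|^2)}{1+|\gamma|^2}.
\end{equation}
Since $d\gamma/dw\ne0$, the second fundamental form vanishes nowhere. Since $\gamma\neq0,\infty$, the surface is transverse to the planes $z=\mathrm{const}$. The substitution $w\to-1/\bar w$ shows that it is invariant under $(X,z)\to(-X,-z)$.

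\subparagraph{Sections.} The section at height $Rs$ is the image of the circle $|\omega|=1$ under
\begin{equation}\label{F}
F_s(\omega)=-R\alpha s+\rho\ln\frac{1+p\,\omega}{1-q\,\omega},\qquad p=\alpha e^{s},\quad q=\alpha e^{-s}.
\end{equation}
As $p,q<1$, this map is holomorphic and injective on the closed unit disc. Each section therefore bounds a disc, and the surface is embedded. Solving \eqref{F} for $\omega$ and setting $|\omega|=1$ gives
\begin{equation}\label{scherk}
\cosh\frac{x^1+\alpha z}{\rho}-\alpha^2\cosh\frac{x^1-z/\alpha}{\rho}=(1+\alpha^2)\cos\frac{x^2}{\rho}.
\end{equation}
This is Scherk's singly periodic surface \cite{Scherk}, with period $2\pi\rho$.

Its sections have the form $\cosh k(x^1-x_m(z))=p(z)\cos kx^2$ used as an ansatz in \cite{V2}. There the caps and the constant $k$ are kept at their values for $T=0$. We shall let them change with $T$. The new point is that the null normals can then be matched along the whole joint.

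\section{Trapped surface formation}\label{formation}

\subparagraph{Matching condition.} Let $g=\Gamma(|x-x_1|)+\text{harmonic}$ be the Green function of $U_1$, with $g=0$ on $\partial U_1$. A marginal cap on $\Sigma_T$ is $V_1=-2h-2a^mg$. The remaining condition is
\begin{equation}\label{match}
a^m|\nabla g|=\kappa_+\quad\text{on }\partial U_1 .
\end{equation}
We cut the neck at $s=\pm L$. The second joint is then matched by the symmetry $(x,z)\to(-x,-z)$.

\subparagraph{Head-on collision.} At $s=-L$ the catenoid has $\kappa_+=e^L$ and $|\nabla g|=1/(R^m\cosh L)$. Hence the surface is marginal if
\begin{equation}\label{headon}
h=\frac RmI(L),\qquad a=R\,(e^L\cosh L)^{1/m}.
\end{equation}
This is the solution of \cite{YN}. It is continuous, because the additive constant in $V_1$ is chosen so that $V_1=-2h$ at the joint.

\subparagraph{Nonzero impact parameter.} Take $0<L<\Lambda$ and $h=RL$. Let $U_1$ be the image of the unit disc under $F=F_{-L}$, so that $p=\alpha e^{-L}$ and $q=\alpha e^{L}$. Place the particle at $X_1=F(q)$. The Green function and the derivative of $F$ are
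\[
g=-\ln\left|\frac{\omega-q}{1-q\omega}\right|,\qquad
F'=\frac{R(1+\alpha^2)\cosh L}{(1+p\omega)(1-q\omega)} .
\]
On the joint we have $w=e^{-L}\omega$ and $|\omega-q|=|1-q\omega|$. Using \eqref{kappa} and \eqref{normal}, we find
\[
|\nabla g|=\frac{1-q^2}{R(1+\alpha^2)\cosh L}\left|\frac{1+p\omega}{1-q\omega}\right|,\qquad
\kappa_+=\frac1{|\gamma|}=e^L\left|\frac{1+p\omega}{1-q\omega}\right| .
\]
The two expressions have the same dependence on $\omega$. Their ratio is
\[
\frac{|\nabla g|}{\kappa_+}=\frac{\Theta}{R},\qquad \Theta=\tanh\Lambda-\tanh L .
\]
So \eqref{match} holds at every point of the joint as soon as $a=R/\Theta$. With $b=2X_1$, we obtain a marginal surface for
\begin{equation}\label{sol}
h=RL,\qquad b=2RE,\qquad a=R/\Theta,
\end{equation}
where
\begin{equation}\label{E}
E=\alpha L+\cosh\Lambda\,\ln\frac{1+\alpha^2}{1-\alpha^2e^{2L}}
=\cosh\Lambda\,\ln\frac{\cosh\Lambda}{\sinh(\Lambda-L)}-L\sinh\Lambda .
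\end{equation}
These are equations \eqref{main}. At $L=0$ they reduce to Eq.~(43) of \cite{EG}. Eliminating $\omega$ gives the cap explicitly:
\begin{equation}\label{cap}
V_1=2T+2a\ln\left|\frac{\cosh\Lambda}{\cosh L}\Bigl(e^{(X-b/2)/\rho}-1\Bigr)\right| .
\end{equation}
Its Hessian vanishes nowhere, since the second derivative of $\ln(e^y-1)$ has no zeros. The Hessian of a head-on cap is also nowhere zero.

\subparagraph{Area.} A cap has the Euclidean area of $U_1$. From the Taylor series of $F$, this area is
\[
\pi\rho^2\sum_{n\ge1}\frac{(q^n-(-p)^n)^2}{n}
=\pi\rho^2\ln\frac{\cosh^2\Lambda}{\sinh(\Lambda+L)\sinh(\Lambda-L)} .
\]
By \eqref{der}, the area element of the neck is $\frac14R^2(2+|\gamma|^2+|\gamma|^{-2})\,ds\,d\varphi$. Parseval's identity shows that the averages of $1+|\gamma|^{\pm2}$ over $\varphi$ are $2/(\tanh\Lambda\mp\tanh s)$. The area of the neck is therefore
\[
2\pi R\rho\left[\cosh\Lambda\,\ln\frac{\sinh(\Lambda+L)}{\sinh(\Lambda-L)}-2L\sinh\Lambda\right].
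\]
Adding the two caps gives the total area
\begin{equation}\label{area}
4\pi R\rho E=2\pi\rho\,b .
\end{equation}

\subparagraph{Required energy.} Now fix $b$ and $h$, and treat $R$ as the free parameter. In $D=4$ we have $L=h/R$ and
\[
E=\alpha L+\frac{1+\alpha^2}{2\alpha}\sum_{n\ge1}\frac{e^{2nL}-(-1)^n}{n}\,\alpha^{2n}.
\]
All coefficients are positive. So $E\ge\alpha$, and $E$ increases from $0$ to $\infty$ on $0\le\alpha<e^{-L}$. The equation $b=2RE$ thus determines $\alpha$ uniquely, as a continuous function of $(b,h,R)$. Define
\[
A(R)=R/\Theta\ \ge\ \tfrac12R\,(1+e^{2h/R}).
\]

For $b=0$ and $D>4$, let $R_0=mh/I(\infty)>0$. For $R>R_0$, determine $L$ from $h=RI(L)/m$ and define $A(R)=R(e^L\cosh L)^{1/m}$. For $R\le R_0$, put $A(R)=\infty$. In $D=4$ we set $R_0=0$.

In both cases the neck with parameter $R$ closes up to a marginal surface exactly when $A(R)=a$. Also $A(R)>R$, and $A(R)\to\infty$ at both ends of $(R_0,\infty)$. Hence
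\begin{equation}\label{astar}
a_*(b,h)=\min_{R>0}A(R)
\end{equation}
is attained and is continuous in its arguments. The equation $A(R)=a$ has a root if and only if $a\ge a_*$.

\section{Earliest formation time}\label{earliest}

\subparagraph{Criterion.} \emph{Let $D=4$ and $b\ge0$, or let $D>4$ and $b=0$. For $T=-h<0$ the following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{a common trapped surface has formed by the time $T$;}
\item[(ii)] \emph{$\Sigma_T$ contains a common marginal surface;}
\item[(iii)] $a\ge a_*(b,h)$.
\end{enumerate}
\emph{When they hold, the surface given by the largest root $R_+$ of $A(R)=a$ encloses every common trapped surface in $\Sigma_T$. It is thus the apparent horizon.}

Section~\ref{formation} shows that (iii) implies (ii), and (ii) clearly implies (i). For the remaining statements we use the exact solutions as barriers. Sweeping by barriers is a standard device for minimal surfaces \cite{HM}. Barriers and causal futures are applied to trapped surfaces in \cite{AMS}.

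We need the strong maximum principle and Hopf's lemma \cite{GT}. A nonconstant superharmonic function on a connected domain has no interior minimum, and its outward derivative is strictly negative at a minimum on a smooth boundary.

\subparagraph{Barriers.} Suppose that $a<A(R)<\infty$. Let $U_R$ be the face of the neck with parameter $R$, and let $g_R$ be its Green function. Close the neck with the cap
\[
V_R=-2h-2C_Rg_R,\qquad C_R=\tfrac12\bigl(a^m+A(R)^m\bigr),
\]
and with its mirror image. Let $K_R\subset\Sigma_T$ be the solid neck together with the set $V_R\le v\le-2h$ over $\bar U_R$ and its mirror image. Let $S_R$ be the boundary of $K_R$ in $\Sigma_T$. Since $C_R<A(R)^m$, the joints of $S_R$ satisfy
\begin{equation}\label{convex}
\kappa_-<0<\tfrac12\partial_\nu V_R<\kappa_+ .
\end{equation}

For $D>4$ and $R\le R_0$, the complete catenoid \eqref{cat} lies inside the slab. We then let $S_R$ be this catenoid, and let $K_R$ be the closed side of it that contains the axis and both fronts. As $R\downarrow R_0$, the faces exhaust the transverse space and $C_R\to\infty$. So $V_R\to-\infty$ uniformly on compact sets, and the barriers vary continuously on compact subsets of $\Sigma_T$, also at $R_0$.

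\subparagraph{Absence of contact.} Take a common trapped surface with $t<T$ on $B$. Let $J$ be the intersection of $\Sigma_T$ with the causal future of $B$ in the flat wedge. It is compact. We claim that
\begin{equation}\label{claim}
A(R)>a\ \text{ and }\ J\subset K_R\quad\Longrightarrow\quad J\cap S_R=\emptyset .
\end{equation}
Suppose instead that $Q\in S_R$ lies in the causal future of $P\in B$. A point of $\Sigma_T$ in the timelike future of $B$ is interior to $J$, so it cannot lie on $S_R$. Consequently, if $P\ne Q$, the function
\begin{equation}\label{sigma}
\sigma(P',Q')=\langle Q'-P',Q'-P'\rangle,\qquad P'\in B,\quad Q'\in S_R,
\end{equation}
has a local minimum, equal to zero, at $(P,Q)$. There are three cases.

\medskip\noindent\emph{Case 1: $P$ lies on a front, say $u=0$.} Then $Q$ is on the same null generator of the front. The face of $B$ lies in $J\subset K_R$ and has $v<-2h$. Hence $\bar U_1\subset U_R$ and $\hat V_1\ge V_R$ on $\bar U_1$. It follows that $Q=P$, and that $\hat V_1=V_R$ at $x(P)$.

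By \eqref{trap}, the function $V_1-V_R$ is superharmonic in $U_1\setminus\{x_1\}$. It is nonnegative on $\partial U_1$, and it tends to $+\infty$ at $x_1$ because $C_R>a^m$. So $\hat V_1\ge V_1>V_R$ inside $U_1$, and $P$ is on the joint. There the tangential derivatives of $V_1$ and $V_R$ agree, and Hopf's lemma gives $\partial_\nu V_R>\partial_\nu V_1$.

The vector $k_R=k(\frac12\nabla V_R)$ is therefore normal to the joint of $N$. By \eqref{trap} its label exceeds $\kappa_+$. By \eqref{sign}, $\langle Y,k_R\rangle>0$ for $Y$ directed into $N$.

Take a curve in $N$ that leaves $P$ with velocity $Y$, and move each of its points along the constant vector $k_R$ until it reaches $u=0$. This gives a curve in $J$ with initial velocity $Z=Y-Y^uk_R$. Along it, $v-V_R(x)$ starts at zero with derivative
\[
Z^v-\nabla V_R\cdot Z^x=-2\langle Z,k_R\rangle=-2\langle Y,k_R\rangle<0 .
\]
The curve leaves $K_R$, which is a contradiction.

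\medskip\noindent\emph{Case 2: $P$ is off the fronts and $Q$ is on a joint of $S_R$, say at $u=0$.} Write $Q-P=\lambda k(\xi)$ with $\lambda>0$. The future of $P$ meets the front in the set
\[
v\ge\Pi(x)=v(P)+|x-x(P)|^2/\lambda .
\]
Since $J\subset K_R$, we have $\Pi\ge V_R$ on $\bar U_R$ and $\Pi>-2h$ outside $\bar U_R$. At $x(Q)$ we have $\Pi=V_R=-2h$ and $\nabla\Pi=2\xi$. Hence $\xi=\kappa\nu$ with $0\le\kappa\le\frac12\partial_\nu V_R$.

By \eqref{convex} and \eqref{sign}, $\langle Y,k(\xi)\rangle<0$ for $Y$ directed into the neck of $S_R$. Moving $Q$ in this direction makes $\sigma$ negative, which is a contradiction.

\medskip\noindent\emph{Case 3: $P$ is off the fronts and $Q$ is on a smooth piece of $S_R$.} Write $Q-P=\lambda k$ with $k$ future null and $\lambda>0$. The first variation of \eqref{sigma} shows that $k$ is normal to $S_R$ at $Q$. A null vector cannot be normal to the spacelike hypersurface $B$. So $P\in N$, and $k$ is normal to $N$. Varying $P$ into $B$ shows that $k$ is the outer normal.

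Let $\chi_N$ and $\chi_R$ be the null second fundamental forms of $N$ and $S_R$ with respect to $k$. By Sections~\ref{inner} and \ref{formation}, $\chi_R$ is traceless and nonzero. On the neck this holds for either null normal. On a cap, $k$ is transverse to the front and $\chi_R$ is a positive multiple of $\operatorname{Hess}V_R$.

Identify both tangent spaces with the Euclidean space $k^\perp/\mathbb Rk$. The second variation of \eqref{sigma}, with velocities $e$ at $P$ and $e'$ at $Q$, gives
\[
|e'-e|^2-\lambda\chi_R(e',e')+\lambda\chi_N(e,e)\ge0 .
\]
Put $e'=e+\varepsilon\chi_Re$ and sum over an orthonormal basis. We obtain
\[
\operatorname{tr}\chi_N\ge2\varepsilon|\chi_R|^2+O(\varepsilon^2).
\]
The right side is positive for small $\varepsilon>0$, contrary to \eqref{trap}. This proves \eqref{claim}.

\subparagraph{Sweeping.} As $R\to\infty$, the interior of $K_R$ eventually contains any given compact subset of $\Sigma_T$. For the catenoid this follows from $|x|\ge R$ on the neck and $C_R\ge R^m/2$. In $D=4$ we have $L\to0$ and $\alpha\le b/(2R)\to0$. So $X/R\to e^{i\varphi}$ uniformly, every section encloses the disc $|X|\le R/2$, and $g_R\to\infty$ uniformly on compact sets.

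The condition $J\subset K_R$ is closed in $R$, and the condition $J\subset\operatorname{int}K_R$ is open. By \eqref{claim} they are equivalent wherever $A(R)>a$. Therefore
\begin{equation}\label{sweep}
A(R)>a\ \text{ for all }R\ge R_1\quad\Longrightarrow\quad J\subset K_{R_1}.
\end{equation}

Now assume (i) and $a<a_*(b,h)$. By the continuity of $a_*$ we may increase $T$ slightly, keeping this inequality, so that $t<T$ on $B$. Then \eqref{sweep} gives $J\subset K_R$ for every $R>0$.

The set $B$ is connected, and it has $z<0$ on one face and $z>0$ on the other. So it contains a point with $z=0$, and $J$ contains a ball of positive radius in the plane $t=T$, $z=0$. But the section of $K_R$ by this plane shrinks to a point as $R\to0$. For the catenoid its radius is $R$. In $D=4$ it satisfies
\[
|X|\le R\,(1+\alpha^2)\,\frac{\operatorname{artanh}\alpha}{\alpha},\qquad \alpha<e^{-h/R}.
\]
This contradiction proves that (i) implies (iii).

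Finally, take a common trapped surface in $\Sigma_T$ and any $R_1>R_+$. For $T'$ slightly larger than $T$ we still have $A(R)>a$ for all $R\ge R_1$. This follows from continuity for bounded $R$, and from $A(R)>R$ for large $R$. Apply \eqref{sweep} on $\Sigma_{T'}$, and let $T'\downarrow T$ and then $R_1\downarrow R_+$. We find that $B$ lies in the solid neck with parameter $R_+$. The maximum principle then places each cap on or above the corresponding marginal cap. The criterion is proved.

\subparagraph{Head-on formation time.} By the criterion, the times $T<0$ at which a common trapped surface exists form an interval $[T_c,0)$, or the empty set. For $b=0$, \eqref{headon} gives
\[
\frac{|T_c|}a=\max_{L>0}\frac{I(L)}{m\,(e^L\cosh L)^{1/m}} .
\]
The derivative vanishes where $I(L)=m\,e^{-L}\cosh^{1/m}L$. The left side increases and the right side decreases, so there is exactly one root $L_D$. Substituting it, we get
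\begin{equation}\label{Tc0}
T_c=-a\exp\Bigl(-\frac{D-2}{D-3}\,L_D\Bigr).
\end{equation}
In $D=4$ this is $T_c=-\eta a$, where $\eta e^{1+\eta}=1$, $\eta\approx0.2785$ and $2L_4=1+\eta$.

\subparagraph{Dependence on the impact parameter.} In $D=4$ the criterion and \eqref{sol} give
\begin{equation}\label{Tcb}
T_c(b)=-a\max\bigl\{L\Theta:\ 0<L<\Lambda\le\infty,\ \ 2\Theta E=b/a\bigr\}.
\end{equation}
At fixed $R$ and $h$, both $\alpha$ and $A(R)$ increase strictly with $b$. So $|T_c(b)|$ decreases strictly.

For small $b$, use $L\Theta\le L(1-\tanh L)$. The right side has a unique nondegenerate maximum at $L_4$, so the maximizers in \eqref{Tcb} tend to $L=L_4$, $\alpha=0$. Near that point
\[
L\Theta=L(1-\tanh L)-2L\alpha^2+O(\alpha^4).
\]
At $L=L_4$ the constraint reads $b/a=2(1+\eta)\alpha+O(\alpha^3)$. Hence
\begin{equation}\label{small}
T_c(b)=-\eta a+\frac{b^2}{4(1+\eta)a}+O(b^4/a^3).
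\end{equation}

For the other end of the range, put $\beta=\Theta E$ and $\psi(y)=\sinh y\,\ln\coth y$. Then $\beta=\psi(\Lambda)$ at $L=0$. We have
\[
\psi'(y)=\frac{\cosh^2y\,\ln\coth y-1}{\cosh y}.
\]
The function $\cosh^2y\,\ln\coth y$ decreases from $\infty$ to $1/2$, and it equals $\ln2$ when $\tanh^2y=1/2$. So $\psi$ has a single maximum, at a point $\Lambda_0$ where $\tau=\tanh\Lambda_0$ satisfies $\tau^2<1/2$. The number $b_0=2a\psi(\Lambda_0)$ is the critical value of \cite{EG}, with $e^{-\Lambda_0}\approx0.6153$.

Let $b_{\max}(h)$ be the maximum of $2a\beta$ on the curve $L\Theta=h/a$. By the criterion it does not increase with $h$. The first expression in \eqref{E} gives
\[
\beta\le\frac{\psi(\Lambda-L)}{\cosh L}+\frac ha ,
\]
while the points with $\Lambda=\Lambda_0$ give $\beta\to\psi(\Lambda_0)$ as $h\to0$. So the maximizers tend to $(\Lambda,L)=(\Lambda_0,0)$. Differentiating \eqref{E}, we find
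\[
\beta_L=\frac1{\cosh\Lambda}-\frac{E}{\cosh^2L},\qquad
\beta_\Lambda=\frac E{\cosh^2\Lambda}+\Theta\Bigl(E\tanh\Lambda-\frac L{\cosh\Lambda}\Bigr)-\frac1{\cosh\Lambda}.
\]
Both vanish at $(\Lambda_0,0)$, where $E=1/\cosh\Lambda_0$. One more differentiation gives, with $\delta=\Lambda-\Lambda_0$,
\[
\beta=\psi(\Lambda_0)-\frac{(1-2\tau^2)(\delta-L)^2+2\tau^2L^2}{2\sinh\Lambda_0}+O(|\delta|^3+L^3).
\]
The constraint is $h/a=\tau L\,(1+O(|\delta|+L))$. Therefore
\begin{equation}\label{large}
b_{\max}(h)=b_0-\frac{2h^2}{a\sinh\Lambda_0}+O(h^3/a^2).
\end{equation}
A common trapped surface thus forms strictly before the collision if and only if $b<b_0$. As $b\uparrow b_0$,
\[
T_c(b)\sim-\sqrt{\tfrac12a\,(b_0-b)\sinh\Lambda_0}\approx-0.50\sqrt{a(b_0-b)} .
\]

\subparagraph{Surfaces with unmatched normals.} In \cite{V1} the cap is kept equal to Penrose's. If $r_b<a$ is the radius of the joint, this means $h=\int_{r_b}^a(a/r)^m\,dr$. Define $L'$ by $e^{L'}=(a/r_b)^m=\frac12\partial_\nu V_1$. The catenoid has $\kappa_+=e^L$ and $R\le r_b<a$, so
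\[
\frac{aL'}m\le\frac am\int_0^{L'}e^{(1-1/m)y}\,dy=h=\frac RmI(L)<\frac{aL}m .
\]
Hence $\kappa_+>\frac12\partial_\nu V_1$. These surfaces violate \eqref{trap} for every $T<0$ and every $D$.

The times in \cite{V2} are likewise too early. That paper gives $|T|=0.362a$ at $b=0.6a$ and a nonzero $|T|$ at $b=b_0$. Both are excluded, by $|T_c|\le\eta a$ and by \eqref{large} respectively.

\section{Summary}\label{summary}

In four dimensions the common apparent horizon before the collision is the Scherk neck \eqref{scherk} closed by the caps \eqref{cap}. Its parameters are given by \eqref{sol} with the largest admissible $R$, and its area is \eqref{area}. It appears at the time \eqref{Tcb}, which rises from $-\eta a$ at $b=0$ to zero at $b=b_0$. For head-on collisions in $D$ dimensions the formation time is \eqref{Tc0}. No change in the shape or topology of the neck, or in the slicing between the shocks, gives an earlier time.

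The optimality statement concerns surfaces whose caps lie on the fronts. It does not cover surfaces that pass behind the fronts, which at $T=0$ were found numerically up to $b\approx0.84a$ in \cite{YR}. We claim no improvement of that cross-section bound. The formation time for $D>4$ and $b\neq0$ is not determined here.

\end{document}
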